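# Weighted sign-determinate one-counter automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathew, Penelle, Saivasan and Sreejith proved that equivalence of weighted one-counter automata (OCAs) over a field is in $\mathsf P$ when the input word determines the counter value. We replace this hypothesis by a much weaker one, *sign-determinacy*: no word labels both an increasing and a decreasing cycle at the same state. It covers their model as well as all unambiguous, polynomially ambiguous and reversal-bounded real-time weighted OCAs.

Over every field, two non-equivalent sign-determinate automata with $n$ states in total differ on a word of length $O(n^5)$. Equivalence is therefore decidable in deterministic polynomial time, and it is in $\mathsf{NC}^2$ over $\mathbb Q$. In particular, language equivalence of unambiguous real-time OCAs is in $\mathsf{NC}^2$. For deterministic real-time OCAs, the result improves the $O(n^{26})$ bound on distinguishing words.

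We also show that the hypothesis cannot simply be dropped. Without it, shortest distinguishing words can be exponentially long in every positive characteristic, and a polynomial time algorithm over $\mathbb Q$ would derandomise identity testing of symbolic determinants.

## 1 Introduction

This paper studies the equivalence problem for weighted one-counter automata with weights from a field. All automata are real-time, that is, every transition reads a letter. The *trajectory* of a run is its sequence of counter values.

Mathew, Penelle, Saivasan and Sreejith [13] considered automata with *counter-determinacy*, in which all runs on a word have the same trajectory. They gave an equivalent syntactic model, the weighted one-deterministic-counter automata (ODCAs), and proved that its equivalence problem is in $\mathsf P$.

We allow the counter to be non-deterministic and exclude a single pattern. A weighted OCA is *sign-determinate* (Definition 9) if no word labels two cycles at one state, both usable at large counter values, such that one increases the counter and the other decreases it. Several familiar restrictions imply this property.

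**Theorem 1.** *A weighted OCA is sign-determinate in each of the following cases.*

1. *The accepting runs on any word of length at most $k$ have $2^{o(k)}$ distinct trajectories.*
2. *Accepting runs of length at most $k$ switch $o(k)$ times between incrementing and decrementing.*

*Moreover, sign-determinacy can be decided in polynomial time.*

The proof is in Section 2.3.

**Example 2.** Weighted OCAs with at most $|w|$ accepting runs on each word $w$ compute the following functions.

(a) The number of occurrences in $w$ of factors of the form $ba^jba^jb$. The automaton guesses where the factor starts.

(b) The characteristic function of $\{a^ib^ic^jd\mid i,j\ge0\}\cup\{a^ib^jc^je\mid i,j\ge0\}$. The automaton guesses the last letter.

### 1.1 Comparisons with other models

A weighted ODCA with counter states $C$ and weighted states $Q$ is a weighted OCA on $C\times Q$ with at most one trajectory per word. It is therefore sign-determinate. By Theorem 1, so are the unambiguous, polynomially ambiguous and reversal-bounded weighted OCAs. The class is also closed under disjoint union, so it contains all linear combinations of such automata.

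The extension of weighted ODCAs is strict. Suppose that a counter-determinate automaton with $n$ states computes the function of Example 2(b). For $1\le i,j\le r$, the residual function after $a^{i+j}b^j$ is $g_i+g'_j$. Here $g_i$ and $g'_j$ are the characteristic functions of the pairwise disjoint languages $b^ic^*d$ and $\{b^sc^{j+s}e\mid s\ge0\}$. Each residual lies in one of $3r+1$ spaces of dimension at most $n$, one for each counter value. Such a space contains $g_i+g'_j$ for at most $n$ values of $i$ and at most $n$ values of $j$. Hence $r^2\le(3r+1)n^2$, which fails for large $r$.

### 1.2 Motivation

Equivalence of probabilistic pushdown automata is inter-reducible with multiplicity equivalence of context-free grammars [8]. The one-counter case was raised in [13] as a natural step towards this problem. Since counter-determinacy forbids all guessing on the counter, we ask how much guessing is compatible with short distinguishing words and an efficient deterministic algorithm.

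### 1.3 Our contributions (weights from a field)

Our main result bounds the length of a shortest distinguishing word. The bound is independent of the field and of the alphabet.

**Theorem 3.** *If two sign-determinate weighted OCAs with $n$ states in total are not equivalent, then they differ on a word of length less than $803n^5$.*

For weighted ODCAs with $|C|=|Q|=K$ this is $O(K^{10})$, whereas the estimates in [13] give a polynomial of degree more than $20$. The next theorem extends the main theorem of [13].

**Theorem 4.** *Equivalence of sign-determinate weighted OCAs reduces in logarithmic space to equivalence of weighted finite automata over the same field. It can be decided deterministically with polynomially many field operations, and a shortest distinguishing word can be found within the same bound. Over $\mathbb Q$ and over finite fields this takes polynomial time. Over $\mathbb Q$ the decision problem is in $\mathsf{NC}^2$.*

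The proof in [13] follows the pair of counter values along a distinguishing word. In our setting a word may reach many counter values at once. We work instead with linear combinations of words that act as zero on all configurations with a large counter value. There are three steps.

1. *Collapse lemma* (Lemma 13). If a factor of the minimal distinguishing word is the largest word of such a combination, it can be replaced by the combination. This preserves the non-zero value and removes all large counter values.
2. *Periodic-factor lemma* (Lemma 16). A long factor that cannot be replaced in this way is, apart from its ends, a power of a word of length less than $2n$.
3. *Power lemma* (Lemma 17). The exponent of this power is $O(n^3)$.

Only the last step uses sign-determinacy. We also examine what happens without it.

**Theorem 5.** *The following hold for unrestricted weighted OCAs, already over a one-letter alphabet.*

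1. *Over every field of characteristic $p>0$ and for every $k\ge1$, there is an automaton with $(p+1)k$ states whose shortest word of non-zero weight has length $(p^k-1)/(p-1)$.*
2. *Over $\mathbb Q$, identity testing of symbolic determinants reduces in polynomial time to equivalence.*

Thus Theorem 3 is false without its hypothesis, and removing the hypothesis from Theorem 4 would solve a well-known derandomisation problem [9]. We do not determine the optimal exponent in Theorem 3. It lies between $2$ and $5$.

### 1.4 Related work

Equivalence of weighted finite automata over a field is decidable with polynomially many operations by the work of Schützenberger [17] and Tzeng [19]. Over $\mathbb Q$ it is in $\mathsf{NC}^2$ [20, 10].

Valiant and Paterson [21] proved that equivalence of deterministic OCAs is decidable. Böhm and Göller [3] proved $\mathsf{NL}$-completeness in the real-time case, and Böhm, Göller and Jančar [4] allowed $\varepsilon$-transitions. The method of [3] was carried over to weights in [13, 14]. Mathew, Penelle and Sreejith [15] record the bound $O(n^{26})$ on distinguishing words that follows from [3]. They obtain $O(n^5)$ for two deterministic automata whose counters always agree, and $O(n^3)$ for deterministic visibly OCAs. Chistikov et al. [6] proved a quadratic bound for shortest paths in a single unweighted OCA. For unambiguous automata without zero tests, universality was studied by Czerwiński, Figueira and Hofman [7].

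Several ingredients of our proof have earlier sources. The special-word lemma of [13] already derives periodicity from a repeated factor of a lexicographically minimal witness. Counting the factors of irreducible words is standard in work on lengths of algebras, for instance that of Pappacena [16]. Lemma 15 is Shirshov's argument [18] applied to the Amitsur–Levitzki identity [1]. The factorisation in the power lemma is in the spirit of the kernel method for lattice paths [2].

## 2 Preliminaries

### 2.1 Basic notations

We fix a field $\mathbb F$ and a totally ordered finite alphabet $\Sigma$. For a word $w=w_0\cdots w_{L-1}$, we write $w[i,j)$ for the factor $w_i\cdots w_{j-1}$. An integer $\pi\ge1$ is a *period* of $w$ if $w_i=w_{i+\pi}$ whenever both letters exist. A non-empty word is *primitive* if it is not a power of a shorter word. A primitive word of length $\pi$ has $\pi$ distinct cyclic shifts.

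Words are ordered first by length and then lexicographically. This well-order is compatible with concatenation on both sides.

A *polynomial* is a finite $\mathbb F$-linear combination of words, and polynomials are multiplied by concatenating words. The *leading word* of a non-zero polynomial is its largest word with a non-zero coefficient. The leading word of a product is the concatenation of the leading words.

### 2.2 Linear algebra

We use two classical facts. The first follows from the Cayley–Hamilton theorem.

**Lemma 6.** *Let $\Phi$ be a linear map from a space of dimension $d$ to itself, $\sigma$ a vector and $\varphi$ a linear functional. If $\varphi(\Phi^s\sigma)=0$ for all $s<d$, then this holds for all $s$.*

**Lemma 7** (Amitsur and Levitzki [1]). *Any $n\times n$ matrices $A_1,\dots,A_{2n}$ over a commutative ring satisfy*
$$\sum_{\tau\in S_{2n}}\operatorname{sign}(\tau)\,A_{\tau(1)}\cdots A_{\tau(2n)}=0.$$

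### 2.3 Weighted sign-determinate one-counter automata

**Definition 8.** A *weighted OCA* is a tuple $\mathcal A=(Q,\lambda,\delta_0,\delta_1,\eta_0,\eta_1)$. Here $Q$ is a finite set of states, $\lambda\in\mathbb F^Q$ is a row vector of initial weights, and $\eta_0,\eta_1\in\mathbb F^Q$ are column vectors of final weights. The transition weights are
$$\delta_0:Q\times\Sigma\times Q\times\{0,1\}\to\mathbb F,\qquad \delta_1:Q\times\Sigma\times Q\times\{-1,0,1\}\to\mathbb F.$$

A *transition* is a tuple of non-zero weight, and a *configuration* is a pair $(q,h)\in Q\times\mathbb N$. A transition $(p,a,q,e)$ leads from $(p,h)$ to $(q,h+e)$ on the letter $a$. The automaton uses $\delta_0$ and $\eta_0$ when $h=0$, and $\delta_1$ and $\eta_1$ when $h>0$. The definition in [13] is the case $\eta_0=\eta_1$.

A run is *accepting* if it starts with counter zero and has non-zero initial and final weights. Its weight is the product of its initial, transition and final weights. We let $f_{\mathcal A}(w)$ be the total weight of the accepting runs on $w$. Two automata are *equivalent* if they compute the same function.

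A *floating path* is a sequence of $\delta_1$-transitions with matching states. Its *effect* is the sum of its counter updates. A state $p$ is *unbounded* if accepting runs visit $(p,h)$ for infinitely many $h$, and *bounded* otherwise.

**Definition 9.** A weighted OCA is *sign-determinate* if there are no unbounded state $p$ and word $x$ such that $x$ labels two floating paths from $p$ to $p$, one of positive and one of negative effect.

Put $n=|Q|$. The following is the usual pumping argument for one-counter automata [21].

**Lemma 10.** *If an accepting run visits $(p,h)$ with $h>n^2$, then $p$ is unbounded.*

*Proof.* For $1\le j\le h$, let $s_j$ be the last time, up to and including this visit, at which the counter is $j$.

Suppose first that the counter stays positive after the visit. There are $j<j'$ with equal states at times $s_j$ and $s_{j'}$. Repeating the segment between these times shifts the rest of the run upwards and keeps it accepting.

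Otherwise, let $s'_j$ be the first time, from the visit onwards, at which the counter is $j$. Since $h>n^2$, there are $j<j'$ with the same pair of states at $(s_j,s'_j)$ and at $(s_{j'},s'_{j'})$. Repeat the segments from $s_j$ to $s_{j'}$ and from $s'_{j'}$ to $s'_j$ equally often. The counter is positive from $s_j$ to $s'_j$, so the result is an accepting run.

In both cases, accepting runs visit $(p,h+i(j'-j))$ for every $i\ge0$. ∎

*Proof of Theorem 1.* The first part adapts the criterion for exponential ambiguity of finite automata [22]. Suppose that $x$ labels floating cycles $\gamma_+$ and $\gamma_-$ at an unbounded state $p$, with effects $d>0$ and $-e<0$. The cycles $\gamma_+^e\gamma_-^d$ and $\gamma_-^d\gamma_+^e$ have effect zero and the same label $y=x^{d+e}$. Their trajectories differ after $|x|$ steps.

Take an accepting run that visits $(p,h)$ with $h>|y|$. At this visit, insert any sequence of $j$ cycles chosen from these two. We obtain $2^j$ trajectories on one word of length $O(j)$, each with at least $j$ switches. This excludes both cases of the theorem.

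We turn to the algorithm. By Lemma 10, a state $p$ is unbounded exactly when some accepting run visits it with a counter value above $n^2$. This is a non-emptiness question for an unweighted OCA of polynomial size.

For each unbounded $p$, form the graph on $Q\times Q$ whose edges are the pairs of equally labelled $\delta_1$-transitions. Restrict it to the strongly connected component of $(p,p)$. We need a closed walk through $(p,p)$ whose first effect is at least $1$ and whose second effect is at most $-1$. Such a walk gives a non-negative rational circulation satisfying these two inequalities. Conversely, given such a circulation, take a large integral multiple of it, add a fixed closed walk through all edges, and take an Euler tour. Linear programming therefore decides the condition. ∎

## 3 Witnesses of weighted OCAs

In this section we fix a weighted OCA $\mathcal A$ with $n$ states such that $f=f_{\mathcal A}$ is not identically zero. A *witness* is a word on which $f$ is non-zero. Let $w$ be the *minimal witness*, that is, the least one in our order, and let $L=|w|$. Sign-determinacy is not assumed until Section 3.3.

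### 3.1 Minimal witness and its properties

Discard all configurations $(q,h)$ with $q$ bounded and $h>n^2$. By Lemma 10, no accepting run is lost.

Let $V=\mathbb F[z]^Q$ be the space of row vectors in which the coefficient of $z^h$ in coordinate $q$ is the weight of $(q,h)$. Let $V_h$ be the subspace of vectors of degree less than $h$. It has dimension $nh$.

For a letter $a$, let $v\mapsto v\cdot a$ be the linear map on $V$ given by the weighted $a$-steps between configurations that were not discarded. Extend this action to words, and then linearly to polynomials. Put
$$\eta(v)=v(0)\,\eta_0+\bigl(v(1)-v(0)\bigr)\,\eta_1 .$$
If $f$ is also extended linearly, then $f(P)=\eta(\lambda\cdot P)$ for every polynomial $P$.

The *symbol* of a letter $a$ is the matrix $M_a$ over $\mathbb F[z,z^{-1}]$ defined by
$$M_a[p,q]=\begin{cases}\sum_e\delta_1(p,a,q,e)\,z^e&\text{if $p$ and $q$ are unbounded,}\\0&\text{otherwise.}\end{cases}$$
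Taking products and linear combinations defines $M_P$ for every polynomial $P$. The symbol of a word $u$ has all its exponents between $-|u|$ and $|u|$.

Put $\theta=n^2+2$. A letter $a$ raises degrees by at most one and acts on $z^\theta V$ as multiplication by $M_a$. Hence, for every word $u$,
$$V_h\cdot u\subseteq V_{h+|u|},\tag{1}$$
$$v\cdot u=vM_u\quad\text{for all }v\in z^{\theta+|u|}V.\tag{2}$$

The following is immediate from the choice of $w$.

**Observation 11.** *If the leading word of $P$ is smaller than $w$, then $f(P)=0$. If it equals $w$, then $f(P)\neq0$.*

To bound $L$, it is enough to find a substitute for each prefix of $w$ that leads only to small counter values.

**Lemma 12.** *Suppose that for every $0\le i\le L$ there is a polynomial $P_i$ with leading word $w[0,i)$ such that $\lambda\cdot P_i\in V_D$. Then $L<nD$.*

*Proof.* By Observation 11, the value $\eta\bigl((\lambda\cdot P_i)\cdot w[j,L)\bigr)$ is zero for $i<j$ and non-zero for $i=j$. So the $L+1$ vectors $\lambda\cdot P_i$ are linearly independent in $V_D$. ∎

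Call a non-zero polynomial $N$ *null* if $M_N=0$. A word is *reducible* if it is the leading word of a null polynomial, and *irreducible* otherwise.

Multiplying a null polynomial by words on either side gives a null polynomial, so factors of irreducible words are irreducible. Also, distinct irreducible words have $\mathbb F$-linearly independent symbols, since a dependence would make one of them reducible.

**Lemma 13** (collapse lemma). *Let $N$ be a null polynomial whose leading word has length $d$. Then $v\cdot N=0$ for all $v\in z^{\theta+d}V$, and $V\cdot N\subseteq V_{\theta+2d}$.*

*Proof.* Every word of $N$ has length at most $d$, so the first statement follows from (2). The second follows from the first, from (1), and from $V=V_{\theta+d}\oplus z^{\theta+d}V$. ∎

### 3.2 Periodic-factor lemma

In view of Lemmas 12 and 13, it remains to bound the length of the irreducible factors of $w$. We first show that long irreducible words are periodic apart from their ends. Put
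$$m=10n^2,\qquad \ell=6m,\qquad H=125n^2.$$

**Lemma 14.** *Let $y$ be a word of length at least $\ell$, all of whose factors of length $\ell$ are irreducible. Then $y[m,|y|-2m)$ has a period at most $m$.*

*Proof.* First let $|y|=6m$. Suppose that the words $y[i,i+4m)$ for $0\le i\le m$ are distinct. Then the words
$$y[i,i+j)\qquad(0\le i\le m,\ \ 4m\le j\le5m)$$
are $(m+1)^2$ distinct irreducible words. Their symbols lie in a space of dimension $n^2(10m+1)=m^2+n^2<(m+1)^2$, which is impossible.

Hence $y[i,i+4m)=y[i',i'+4m)$ for some $0\le i<i'\le m$. The word $y[i,i'+4m)$ then has period $i'-i$, and it contains $y[m,4m)$.

For longer $y$ we use induction on $|y|$. Put $j=|y|-2m-1$. By induction, $y[m,j)$ has a period $\pi\le m$. By the first case, applied to the last $6m$ letters, $y[j+1-3m,j+1)$ has a period $\pi'\le m$. The positions $j-\pi'$, $j-\pi-\pi'$ and $j-\pi$ lie in both intervals. Therefore
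$$y_j=y_{j-\pi'}=y_{j-\pi-\pi'}=y_{j-\pi},$$
and $\pi$ is a period of $y[m,j+1)$. ∎

**Lemma 15.** *Let $x$ be a primitive word of length $\pi\ge2n$. If $y$ is a factor of a power of $x$ and $|y|\ge4n\pi$, then $y$ is reducible.*

*Proof.* Choose cyclic shifts $x_1>x_2>\dots>x_{2n}$ of $x$. Choose positions $i_1,\dots,i_{2n}$ of $y$ such that $x_j$ occurs at $i_j$, with $i_1<\pi$ and $\pi\le i_{j+1}-i_j<2\pi$. Put $i_{2n+1}=i_{2n}+\pi$, which is at most $4n\pi$. Then $u_j=y[i_j,i_{j+1})$ begins with $x_j$.

By Lemma 7, the polynomial
$$\sum_{\tau\in S_{2n}}\operatorname{sign}(\tau)\,u_{\tau(1)}\cdots u_{\tau(2n)}$$
has symbol zero. If $\tau$ is not the identity and $j$ is the first index it moves, then $\tau(j)>j$ and so $x_{\tau(j)}<x_j$. The word belonging to $\tau$ is thus smaller than $u_1\cdots u_{2n}$. Hence the factor $u_1\cdots u_{2n}$ of $y$ is reducible, and so is $y$. ∎

Call a linear functional $\beta:V\to\mathbb F$ *stable* if there is a column vector $g\in\mathbb F^Q$ with $\beta(z^Hv)=v(1)\,g$ for all $v\in V$. A stable functional does not distinguish between counter values that are at least $H$.

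**Lemma 16** (periodic-factor lemma). *Suppose that $w$ has an irreducible factor of length $B\ge160n^3$. Then there are a word $x$ with $1\le|x|<2n$, a vector $\alpha\in V_H$, a stable functional $\beta$ and an integer $k$ such that*

1. *$(k+1)|x|>B-120n^2$, and*
2. *$\beta(\alpha\cdot x^s)$ is zero for $0\le s<k$ and non-zero for $s=k$.*

*Proof.* Let $w[i,i+B)$ be irreducible. Extend $[i,i+B)$ to a maximal interval $[i_0,i_1)$ such that all factors of $w[i_0,i_1)$ of length $\ell$ are irreducible. Put $j_0=i_0+\ell-1$ and $j_1=i_1-\ell+1$.

By Lemma 14, the least period $\pi$ of $w[j_0,j_1)$ is at most $m$. Let $x$ consist of the last $\pi$ letters of this word. Then $x$ is primitive, and
$$w[j_0,j_1)=x'x^k$$
for some $k$ and some proper suffix $x'$ of $x$. This word contains the irreducible factor $w[i+\ell,i+B-\ell)$, whose length is $B-120n^2\ge40n^3\ge4n\pi$. Lemma 15 gives $\pi<2n$. Since $(k+1)\pi>j_1-j_0\ge B-120n^2$, point 1 holds.

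We next define a polynomial $P$ with leading word $w[0,j_0)$.

- If $i_0=0$, let $P=w[0,j_0)$, a word of length $\ell-1$.
- If $i_0>0$, then $w[i_0-1,j_0)$ has length $\ell$ and is reducible, by maximality of the interval. Let $N$ be a null polynomial with this leading word, and let $P=w[0,i_0-1)\,N$.

By (1) in the first case and the collapse lemma in the second, $\lambda\cdot P\in V_{\theta+2\ell}$. Put $\alpha=\lambda\cdot Px'$. Since $\theta+2\ell+\pi\le H$, we have $\alpha\in V_H$.

Similarly, we define a polynomial $R$ with leading word $w[j_1,L)$, and put $\beta(v)=\eta(v\cdot R)$.

- If $i_1=L$, let $R=w[j_1,L)$, a word of length $\ell-1$. By (2), $(z^Hv)\cdot R=z^HvM_R$, and this vector has no constant term. So $\beta(z^Hv)=v(1)M_R(1)\eta_1$.
- If $i_1<L$, then $w[j_1,i_1+1)$ has length $\ell$ and is reducible. Let $N'$ be a null polynomial with this leading word, and let $R=N'\,w[i_1+1,L)$. By the collapse lemma, $\beta(z^Hv)=0$.

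In both cases $\beta$ is stable. Finally, $\beta(\alpha\cdot x^s)=f(Px'x^sR)$. The leading word of $Px'x^sR$ is shorter than $w$ for $s<k$ and equals $w$ for $s=k$. Observation 11 gives point 2. ∎

### 3.3 Power lemma

We now bound $k$. The vectors $\alpha\cdot x^s$ may span a space of infinite dimension. Under sign-determinacy, the values of $\beta$ on them can still be computed in a space of small dimension.

**Lemma 17** (power lemma). *Let $\mathcal A$ be sign-determinate. Let $x$ be a word of length $\pi$ with $1\le\pi<2n$, let $\alpha\in V_H$, and let $\beta$ be stable. If $\beta(\alpha\cdot x^s)=0$ for all $s<137n^3$, then this holds for all $s$.*

*Proof.* Put $X=M_x$, and let $t$ be a new variable.

**Claim 1.** *We have $\det(I-tX)=D_+D_-$, where $D_+\in1+t\,\mathbb F[z,t]$ and $D_-\in1+t\,\mathbb F[z^{-1},t]$.*

*Proof of the claim.* Form a graph on $Q$ with an edge of effect $e$ from $p$ to $q$ whenever $z^e$ occurs in $X[p,q]$. Each edge comes from a floating path between unbounded states that has label $x$ and effect $e$.

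Suppose that a strongly connected component has both a cycle of positive effect and a cycle of negative effect. Fix a state $p$ in it. By going round these cycles often enough, we obtain closed walks at $p$ of positive and of negative effect, say with $r$ and $r'$ edges. Repeat the first walk $r'$ times and the second $r$ times. This gives floating cycles at $p$ with effects of opposite signs and the same label $x^{rr'}$, contrary to sign-determinacy.

For a suitable order of the states, $X$ is block triangular, with one diagonal block $X_C$ for each component $C$. Every monomial in the expansion of $\det(I-tX_C)$ comes from a family of disjoint cycles of $C$, and its exponent of $z$ is their total effect. So these exponents are all non-negative or all non-positive. Grouping the components accordingly proves the claim. ◁

For $s\ge0$ write
$$\alpha\cdot x^s=a_s+z^Hb_s\qquad(a_s\in V_H,\ b_s\in V).$$
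Note that $b_0=0$. Let $c_s\in\mathbb F^{2n\pi}$ list the coefficients of $z^h$ in $\alpha\cdot x^s$ for $H-\pi\le h<H+\pi$. Thus $c_s$ consists of the coefficients of $a_s$ in degrees at least $H-\pi$, together with $b_s\bmod z^\pi$. For $s<0$ put $b_s=0$ and $c_s=0$. All linear maps below are independent of $s$.

**Claim 2.** *For $s\ge0$, the vector $a_{s+1}$ is a linear function of $(a_s,c_s)$. Moreover, there is a linear map $\rho$, whose values are vectors of Laurent polynomials with exponents in $[-\pi,\pi)$, such that*
$$b_{s+1}=b_sX+\rho(c_s)\qquad\text{for all }s\in\mathbb Z.\tag{3}$$

*Proof of the claim.* For $s<0$ both sides of (3) are zero. Let $s\ge0$. Since $H\ge\theta+\pi$, equation (2) gives
$$\alpha\cdot x^{s+1}=a_s\cdot x+z^Hb_sX.$$
Write $a_s\cdot x=a'+z^Hb'$ with $a'\in V_H$ and $b'\in V$. By (1), $b'$ lies in $V_\pi$ and depends only on the coefficients of $a_s$ in degrees at least $H-\pi$. Let $b''$ be the part of $b_sX$ with negative exponents. These exponents lie in $[-\pi,0)$, and $b''$ depends only on $b_s\bmod z^\pi$. Now
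$$a_{s+1}=a'+z^Hb'',\qquad b_{s+1}=b_sX+b'-b'',$$
so we can take $\rho(c_s)=b'-b''$. ◁

Write $D_+=\sum_{j=0}^nd_jt^j$, where $d_j\in\mathbb F[z]$ and $d_0=1$. Define
$$u_s=\sum_{j=0}^nd_j\,b_{s-j}\in V.$$

**Claim 3.** *For every $s\ge0$ we have $u_s\in V_{n\pi}$.*

*Proof of the claim.* We work with power series in $t$ over $\mathbb F[z,z^{-1}]$. By (3),
$$\Bigl(\sum_sb_st^s\Bigr)(I-tX)=t\sum_s\rho(c_s)t^s.$$
Multiplying by the adjugate of $I-tX$ and dividing by $D_-$ gives
$$\sum_su_st^s=D_+\sum_sb_st^s=\Bigl(t\sum_s\rho(c_s)t^s\Bigr)\operatorname{adj}(I-tX)\,D_-^{-1}.$$
In the three factors on the right, the exponents of $z$ are less than $\pi$, at most $(n-1)\pi$, and at most $0$, respectively. Hence $u_s$ has degree less than $n\pi$. ◁

Consider the tuples
$$\sigma_s=\bigl(a_s,\ u_s,\ b_s(1),\ c_s,c_{s-1},\dots,c_{s-n}\bigr)\qquad(s\ge0).$$
By Claim 3, they lie in a space of dimension
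$$nH+n^2\pi+n+2n\pi(n+1)\ \le\ nH+6n^2\pi\ \le\ 137n^3.$$
We check that $\sigma_{s+1}$ is a linear function of $\sigma_s$.

- Claim 2 gives $a_{s+1}$.
- By (3), $u_{s+1}=u_sX+\sum_{j=0}^nd_j\,\rho(c_{s-j})$. To obtain a map into $V_{n\pi}$, we drop the exponents outside $[0,n\pi)$. By Claim 3, this does not change $u_{s+1}$.
- Evaluating (3) at $z=1$ gives $b_{s+1}(1)$.
- One half of $c_{s+1}$ is part of $a_{s+1}$. The other half is
$$b_{s+1}\bmod z^\pi=\Bigl(u_{s+1}-\sum_{j=1}^nd_j\,b_{s+1-j}\Bigr)\bmod z^\pi.$$
The $d_j$ have no negative exponents, so this is determined linearly by $u_{s+1}$ and $c_s,\dots,c_{s+1-n}$.
- The remaining entries are copied from $\sigma_s$.

Since $\beta$ is stable, $\beta(\alpha\cdot x^s)=\beta(a_s)+b_s(1)\,g$ is also a linear function of $\sigma_s$. Lemma 6 completes the proof. ∎

## 4 Equivalence of weighted sign-determinate OCAs

Let $\mathcal A_1$ and $\mathcal A_2$ be sign-determinate, with $n$ states in total. Let $\mathcal A$ be their disjoint union, with the initial weights of $\mathcal A_2$ negated. Then $\mathcal A$ is sign-determinate and computes $f_{\mathcal A_1}-f_{\mathcal A_2}$. Its witnesses are exactly the distinguishing words.

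*Proof of Theorem 3.* Let $w$ be the minimal witness of $\mathcal A$, and put $B=400n^4$.

Suppose that $w$ has an irreducible factor of length $B$. Take $x$ and $k$ from the periodic-factor lemma. Then $(k+1)|x|>B-120n^2\ge280n^4$. On the other hand, the power lemma gives $k+1\le137n^3$, and so $(k+1)|x|<274n^4$. This contradiction shows that every factor of $w$ of length $B$ is reducible.

Let $0\le i\le|w|$. If $i<B$, put $P_i=w[0,i)$. Otherwise put $P_i=w[0,i-B)\,N_i$, where $N_i$ is a null polynomial with leading word $w[i-B,i)$. By (1) and the collapse lemma, $\lambda\cdot P_i\in V_{\theta+2B}$ in both cases. Lemma 12 now gives
$$|w|<n(\theta+2B)\le803n^5.\qquad∎$$

*Proof of Theorem 4.* Put $T=803n^5$. Unfold $\mathcal A$ into a weighted finite automaton $\mathcal B$ with states $(q,h,i)$, where $0\le h\le i<T$. Here $h$ is the counter value and $i$ is the number of letters read. The initial weights are placed on the states $(q,0,0)$, and all weights are copied from $\mathcal A$. This takes logarithmic space.

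The automaton $\mathcal B$ agrees with $\mathcal A$ on words of length less than $T$ and is zero on all other words. By Theorem 3, it computes the zero function exactly when $\mathcal A_1$ and $\mathcal A_2$ are equivalent. Otherwise its shortest witnesses are the shortest distinguishing words.

The breadth-first algorithm of [17, 19] tests a weighted finite automaton for zeroness and returns a shortest witness if there is one. It uses polynomially many field operations, and polynomial time over $\mathbb Q$ and over finite fields. Over $\mathbb Q$ the zeroness test is in $\mathsf{NC}^2$ [20, 10]. ∎

The exponent in Theorem 3 cannot be lowered below $2$, by a standard example. A deterministic OCA with $2r+O(1)$ states accepts the words $a^sb^s$ in which $s$ is a positive multiple of both $r$ and $r+1$. It first differs from the zero function at length $2r(r+1)$.

## 5 Weighted OCAs without sign-determinacy

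Both parts of Theorem 5 use the same one-letter automaton. For $r\ge2$, consider walks on the integers that start at $0$, take steps $-1$ and $r-1$, and stop on first reaching $-1$. Splitting at the first step shows that their generating series by length satisfies
$$Y_r=t\,(1+Y_r^{\,r}).\tag{4}$$

An OCA $\mathcal G_r$ with $r$ states and unit weights simulates these walks, one step per letter. It stores a position $j\ge0$ as the state $j\bmod r$ and the counter value $\lfloor j/r\rfloor$. Each step changes the counter by at most one. The last step is taken from state $0$ with counter zero, and we call it the *exit*.

*Proof of Theorem 5(1).* In characteristic $p$, the unique power series solution of (4) with $r=p$ is
$$Y_p=\sum_{j\ge1}t^{e_j},\qquad e_j=\frac{p^j-1}{p-1},$$
because $e_1=1$ and $e_{j+1}=1+pe_j$. Let the exit of $\mathcal G_p$ lead to a new state, which is the only final state. The resulting automaton has $p+1$ states, and its value on $a^s$ is the coefficient of $t^s$ in $Y_p$.

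By the normal basis theorem, there is $\xi\in\mathbb F_{p^k}$ such that $\xi^p,\xi^{p^2},\dots,\xi^{p^k}$ is a basis over $\mathbb F_p$. Put $\zeta=\xi^{p-1}$. The elements $\zeta^{e_j}=\xi^{p^j}/\xi$ for $1\le j\le k$ also form a basis. So there is an $\mathbb F_p$-linear functional $\varphi$ with $\varphi(\zeta^{e_j})=0$ for $j<k$ and $\varphi(\zeta^{e_k})=1$.

The matrix of multiplication by $\zeta$ gives a weighted finite automaton over $\mathbb F_p$ with $k$ states that maps $a^s$ to $\varphi(\zeta^s)$. The product of the two automata has $(p+1)k$ states, and its shortest witness is $a^{e_k}$. All its weights lie in the prime field. ∎

The second part substitutes independent algebraic functions for variables, an idea used in identity testing by Chen and Kao [5] and by Lewin and Vadhan [11].

*Proof of Theorem 5(2).* The input is a square matrix of affine forms over $\mathbb Q$, and the question is whether its determinant is the zero polynomial. After homogenising, we may assume that the entries are linear forms in variables $Z_1,\dots,Z_k$. Let $\Psi$ be the determinant and $d$ the size of the matrix.

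In polynomial time one can construct an algebraic branching program for $\Psi$ [12]. This is an acyclic multigraph with a source and a sink, whose edges have labels $cZ_i$ with $c\in\mathbb Q$. The polynomial $\Psi$ is the sum, over all paths from source to sink, of the product of the labels.

Choose distinct primes $r_1,\dots,r_k>d$ of polynomial magnitude. Replace each edge labelled $cZ_i$ by a copy of $\mathcal G_{r_i}$, which is entered at state $0$ with weight $c$. The automaton starts by entering the copy of an edge that leaves the source. The exit of a copy enters the copy of any following edge. If the edge ends at the sink, the exit leads to a unique final state. The function $f$ of this weighted OCA satisfies
$$\sum_sf(a^s)\,t^s=\Psi(Y_{r_1},\dots,Y_{r_k}).$$

By (4), $t=Y_r/(1+Y_r^{\,r})$ is a rational function of degree $r$ in $Y_r$. Hence $Y_r$ has degree $r$ over $\mathbb Q(t)$. The $r_i$ are pairwise coprime, so $\mathbb Q(t,Y_{r_1},\dots,Y_{r_k})$ has degree $\prod_ir_i$ over $\mathbb Q(t)$. The monomials $\prod_iY_{r_i}^{j_i}$ with $0\le j_i<r_i$ span this field, and therefore they form a basis. Since $\Psi$ has degree less than $r_i$ in $Z_i$, we have $f=0$ exactly when $\Psi=0$. ∎

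Up to a polynomial, long shortest witnesses can only come from the one-letter case. Let $\omega(j)$ be the supremum of the lengths of shortest witnesses of non-zero one-letter weighted OCAs over $\mathbb F$ with at most $j$ states.

**Corollary 18.** *Every non-zero weighted OCA over $\mathbb F$ with $n$ states has a witness of length $O\bigl(n^4+n^2\,\omega(125n^3)\bigr)$.*

*Proof.* We may assume that $\omega(nH)=\omega(125n^3)$ is finite. Take $x,\alpha,\beta,k$ as in the periodic-factor lemma. For $0\le i<H$, represent the configuration $(q,jH+i)$ by the state $(q,i)$ and the counter value $j$. By (1) and (2), the map $v\mapsto v\cdot x$ changes $j$ by at most one and acts in the same way for all $j\ge1$. The vector $\alpha$ is supported on $j=0$, and $\beta$ is the same for all $j\ge1$.

So a one-letter weighted OCA with $nH$ states computes $a^s\mapsto\beta(\alpha\cdot x^s)$, and $k\le\omega(nH)$. It follows that the minimal witness has no irreducible factor of length $B=160n^3+2n(\omega(nH)+1)$. As in the proof of Theorem 3, its length is less than $n(\theta+2B)$. ∎

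## 6 Unambiguous OCAs

We finally apply the results to automata without weights. A non-deterministic OCA is *unambiguous* if every word has at most one accepting run. It is *polynomially ambiguous* if the number of accepting runs is bounded by a polynomial in the length of the word.

**Theorem 19.** *Language equivalence and universality of unambiguous real-time OCAs with zero tests are in $\mathsf{NC}^2$. So is the problem of deciding whether two polynomially ambiguous real-time OCAs have equally many accepting runs on every word. In each case, a negative instance with $n$ states has a counterexample of length $O(n^5)$, which can be found in polynomial time.*

*Proof.* Give weight $1\in\mathbb Q$ to all transitions and to the initial and final states. The resulting weighted OCA counts accepting runs, and it is sign-determinate by Theorem 1. If the automaton is unambiguous, this count is the characteristic function of its language. Universality is equivalence with a one-state automaton. Theorems 3 and 4 now apply. ∎

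## 7 Conclusion

Equivalence of weighted OCAs stays in deterministic polynomial time when the counter is non-deterministic, provided that no word labels cycles of opposite signs at an unbounded state. Distinguishing words then have length $O(n^5)$ over every field.

Two questions are left unresolved. The first is the optimal exponent, for which the lower bound given here is $2$. The second is whether all weighted OCAs in characteristic zero have witnesses of polynomial length. By Corollary 18 it suffices to consider one letter. By Theorem 5 and the unfolding of Section 4, a positive answer would put identity testing of symbolic determinants in $\mathsf P$.

## References

1. S. A. Amitsur and J. Levitzki. Minimal identities for algebras. *Proc. Amer. Math. Soc.* 1, 1950.
2. C. Banderier and P. Flajolet. Basic analytic combinatorics of directed lattice paths. *Theoret. Comput. Sci.* 281, 2002.
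3. S. Böhm and S. Göller. Language equivalence of deterministic real-time one-counter automata is NL-complete. *MFCS*, 2011.
4. S. Böhm, S. Göller and P. Jančar. Equivalence of deterministic one-counter automata is NL-complete. *STOC*, 2013.
5. Z.-Z. Chen and M.-Y. Kao. Reducing randomness via irrational numbers. *STOC*, 1997.
6. D. Chistikov, W. Czerwiński, P. Hofman, M. Pilipczuk and M. Wehar. Shortest paths in one-counter systems. arXiv:1510.05460.
7. W. Czerwiński, D. Figueira and P. Hofman. Universality problem for unambiguous VASS. *CONCUR*, 2020.
8. V. Forejt, P. Jančar, S. Kiefer and J. Worrell. Language equivalence of probabilistic pushdown automata. *Inform. and Comput.* 237, 2014.
9. V. Kabanets and R. Impagliazzo. Derandomizing polynomial identity tests means proving circuit lower bounds. *Comput. Complexity* 13, 2004.
10. S. Kiefer, A. Murawski, J. Ouaknine, B. Wachter and J. Worrell. On the complexity of equivalence and minimisation for Q-weighted automata. *Log. Methods Comput. Sci.* 9, 2013.
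11. D. Lewin and S. Vadhan. Checking polynomial identities over any field: towards a derandomization? *STOC*, 1998.
12. M. Mahajan and V. Vinay. Determinant: combinatorics, algorithms, and complexity. *Chicago J. Theoret. Comput. Sci.*, 1997.
13. P. Mathew, V. Penelle, P. Saivasan and A. V. Sreejith. Weighted one-deterministic-counter automata. *FSTTCS*, 2023. arXiv:2301.13456.
14. P. Mathew, V. Penelle, P. Saivasan and A. V. Sreejith. Equivalence of deterministic weighted real-time one-counter automata. arXiv:2411.03066.
15. P. Mathew, V. Penelle and A. V. Sreejith. Learning real-time one-counter automata using polynomially many queries. arXiv:2411.08815.
16. C. J. Pappacena. An upper bound for the length of a finite-dimensional algebra. *J. Algebra* 197, 1997.
17. M.-P. Schützenberger. On the definition of a family of automata. *Information and Control* 4, 1961.
18. A. I. Shirshov. On rings with identity relations. *Mat. Sbornik* 43, 1957.
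19. W.-G. Tzeng. A polynomial-time algorithm for the equivalence of probabilistic automata. *SIAM J. Comput.* 21, 1992.
20. W.-G. Tzeng. On path equivalence of nondeterministic finite automata. *Inform. Process. Lett.* 58, 1996.
21. L. G. Valiant and M. S. Paterson. Deterministic one-counter automata. *J. Comput. System Sci.* 10, 1975.
22. A. Weber and H. Seidl. On the degree of ambiguity of finite automata. *Theoret. Comput. Sci.* 88, 1991.
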